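\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\ass{\operatorname{Ass}}
\def\c{\mathfrak{c}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{\mathsf{ext}}}
\def\fl{\operatorname{\mathsf{fl}}}
\def\ge{\geqslant}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\image{\operatorname{Im}}
\def\kernel{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\supp{\operatorname{Supp}}
\def\tf{\operatorname{\mathsf{tf}}}
\def\X{\mathcal{X}}
\begin{document}
\title{What can be built by direct summands and extensions?}
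\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian ring.
We give short, self-contained proofs of the three main theorems of Iima, Matsui, Shimada and Takahashi on subcategories of finitely generated $R$-modules.
First, one pushout sequence shows that a tensor-ideal subcategory closed under direct summands and extensions is Serre.
Next, the same sequence shows that over a local ring $(R,\m)$ the module $R/I$ builds all modules of finite length whenever $I$ is an $\m$-primary ideal with $\m I:\m=I$.
Their theorems on powers of $\m$ and on conductors of numerical semigroup rings are special cases.
Finally, one pullback gives the classification of IKE-closed subcategories over a local domain of dimension one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work in the category $\mod R$ of finitely generated modules over a commutative noetherian ring $R$.
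Its Serre subcategories are determined by their supports, by a theorem of Gabriel \cite{G}.
Weaker closure conditions often force a subcategory to be Serre: Takahashi \cite{wide} proved this for wide subcategories, and Stanley and Wang \cite{SW} for torsion classes and narrow subcategories.
Iima, Matsui, Shimada and Takahashi \cite{IMST} generalized these results, and went on to study which modules can be built from a given one by direct summands and extensions.
The purpose of this paper is to simplify the proofs of their three main theorems.
The first of them is \cite[Theorem 1.1]{IMST}.

\begin{thm}\label{A}
Suppose that a subcategory $\X$ of $\mod R$ is closed under direct summands and extensions, and that $M\otimes_RX\in\X$ whenever $M\in\mod R$ and $X\in\X$.
Then $\X$ is Serre.
\end{thm}

Saito \cite{S} extended this theorem to divisorial noetherian schemes.
Zhao \cite{Z} recently treated wide subcategories and torsion classes over coherent rings, by arguments that need closure under kernels and cokernels or under quotients.
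Our proof of Theorem \ref{A} keeps the noetherian induction of \cite{IMST}.
The inductive step, which is carried out there with a primary decomposition and two successive extensions, becomes a single explicit short exact sequence.

The same sequence proves our second theorem.
We write $\ext M$ for the smallest subcategory that contains the module $M$ and is closed under direct summands and extensions, and $\fl R$ for the subcategory of modules of finite length.

\begin{thm}\label{B}
Let $(R,\m)$ be a local ring, and let $I$ be an $\m$-primary ideal with $\m I:\m=I$.
Then $\ext R/I=\fl R$.
In particular, if $\gr_\m R$ has positive depth, then $\ext R/\m^n=\fl R$ for all $n>0$.
\end{thm}

The last assertion is \cite[Theorem 1.2]{IMST}, where it is also assumed that $R$ is Cohen--Macaulay of dimension one with infinite residue field.
The proof given there uses a principal reduction of $\m$, a formula for the ideals $\m^i:\m^j$, and an auxiliary ideal with as few generators as possible.
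Ours needs only the choice of a complement to a subspace of a vector space.
As far as we know, the first assertion is new.

The third theorem concerns conductors and {\em IKE-closed} subcategories, that is, those closed under images, kernels and extensions.
We write $\tf R$ for the subcategory of torsionfree modules.

\begin{thm}\label{C}
Let $R$ be a local domain of dimension one with integral closure $S$.
\begin{enumerate}[\rm(1)]
\item
If $S$ is module-finite over $R$ and $S\ne R$, then the conductor $\c$ satisfies $\ext R/\c=\fl R$ and $\ext\c=\tf R$.
\item
There are exactly four IKE-closed subcategories of $\mod R$, namely $0$, $\fl R$, $\tf R$ and $\mod R$.
\end{enumerate}
\end{thm}

For two families of numerical semigroup rings this is \cite[Theorem 1.3]{IMST}; see Remark \ref{semigroup}.
Each family requires its own computation there, whereas here (1) follows from the equality $\m\c:\m=\c$.
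Assertion (2) in the above generality is due to Enomoto \cite{E}.
He shows that a subcategory closed under images and extensions is the intersection of a torsion class and a torsionfree class, and then applies the theorem of Stanley and Wang and Takahashi's classification of torsionfree classes \cite{wide}.
Our proof uses none of these three results.

The paper is organized as follows.
Section \ref{s2} introduces the pushout sequence and proves Theorem \ref{A}.
Section \ref{s3} applies the sequence to local rings and proves Theorem \ref{B}.
Section \ref{s4} deals with IKE-closed subcategories and conductors, and proves Theorem \ref{C}.
Along the way we also obtain the longer forms of the three theorems, which are \cite[Theorems 2.5, 5.5, 6.7 and 6.9]{IMST}.
The proofs rely only on textbook commutative algebra.

\begin{conv}
Rings are commutative and noetherian, and modules are finitely generated.
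Subcategories are nonempty, full and closed under isomorphisms.
A subcategory is {\em Serre} if it is closed under submodules, quotients and extensions.
Colon ideals are taken in $R$, and $\m$-primary ideals are proper.
Results of \cite{IMST} are numbered as in its arXiv version.
\end{conv}

\section{Serre subcategories}\label{s2}

In this section we give a criterion for a subcategory to be Serre, and read off Theorem \ref{A} and its variants.
For a subcategory $\X$, let $\supp\X$ and $\ass\X$ be the unions of the sets $\supp X$ and $\ass X$, respectively, over all $X\in\X$.
We begin with two standard facts; the first is the exact sequence of a pushout square.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item
If a homomorphism $f:Y\to Z$ is injective on a submodule $N$ of $Y$, then there is an exact sequence
$$
0\to Y\to Y/N\oplus Z\to Z/f(N)\to0.
$$
\item
If $\p\in\supp Y$, then $\Hom_R(Y,R/\p)\ne0$.
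\end{enumerate}
\end{lem}

\begin{proof}
(1) The maps are $y\mapsto(\overline y,f(y))$ and $(\overline y,z)\mapsto\overline{f(y)-z}$.
The first has kernel $N\cap\kernel f=0$, the second is surjective, and their composite is zero.
If $f(y)-z=f(n)$ with $n\in N$, then $(\overline y,z)$ is the image of $y-n$.

(2) The localization at $\p$ is the dual of the vector space $Y_\p/\p Y_\p$, which is nonzero by Nakayama's lemma.
\end{proof}

The criterion is as follows.
The reduction at the start of its proof is that of \cite[Lemma 2.1]{IMST}.

\begin{thm}\label{criterion}
Let $\X$ be a subcategory of $\mod R$ closed under direct summands and extensions.
Suppose that for each $\p\in\supp\X$ there is $Y\in\X$ with $\p Y=0$ and $Y_\p\ne0$.
Then $\X$ is Serre.
\end{thm}

\begin{proof}
Every module $M$ has a finite filtration with factors $R/\q$, where $\q\in\supp M$.
So it suffices to show that $R/\p\in\X$ for all $\p\in\supp\X$; then $\X$ consists of all modules with support in $\supp\X$, and is Serre.
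By noetherian induction we may assume that $R/\q\in\X$ for all primes $\q\supsetneq\p$.

Put $D=R/\p$ and take $Y$ as in the hypothesis.
By Lemma \ref{basic}(2) there are $f:Y\to D$ and $y\in Y$ with $a:=f(y)\ne0$.
As $D$ is a domain and $\p y=0$, the map $f$ is injective on $Ry$.
Lemma \ref{basic}(1) gives an exact sequence
$$
0\to Y\to Y/Ry\oplus D\to D/aD\to0.
$$
Every prime in $\supp D/aD$ strictly contains $\p$, so $D/aD\in\X$ by the induction hypothesis and a filtration as above.
Hence the middle term lies in $\X$, and so does its summand $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Given $X\in\X$ and $\p\in\supp X$, the module $Y=R/\p\otimes_RX\in\X$ satisfies $\p Y=0$, and $Y_\p\ne0$ by Nakayama's lemma.
Apply Theorem \ref{criterion}.
\end{proof}

Other choices of $Y$ give the rest of \cite[Theorem 2.5]{IMST}.
A subcategory $\X$ is called {\em $\otimes$-ideal}, {\em $\Hom$-ideal} or {\em $\Ext$-ideal} if it contains $M\otimes_RX$, $\Hom_R(M,X)$ or $\Ext_R^1(M,X)$, respectively, for all $M\in\mod R$ and $X\in\X$.

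\begin{cor}\label{eight}
Let $\X$ be a subcategory of $\mod R$ closed under extensions.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\X$ is Serre.
\item $\X$ is closed under quotients.
\item $\X$ is closed under kernels and cokernels.
\item $\X$ is closed under cokernels.
\item $\X$ is closed under direct summands and is $\otimes$-ideal.
\item $\X$ is closed under direct summands and is both $\Hom$-ideal and $\Ext$-ideal.
\item $\X$ is closed under direct summands and cokernels of monomorphisms, and is $\Hom$-ideal.
\item $\X$ is closed under direct summands and is $\Hom$-ideal, and $\ass\X$ is specialization-closed.
\end{enumerate}
\end{cor}

\begin{proof}
Let $X\in\X$ and $M\in\mod R$.
A free resolution of $M$ exhibits $M\otimes_RX$, $\Hom_R(M,X)$ and $\Ext_R^1(M,X)$ as subquotients of finite direct sums of copies of $X$.
Also, $R/\q$ is a subquotient of $X$ if $\q$ is a prime containing an associated prime of $X$.
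Thus (1) implies all the other conditions.

Each of (2) and (3) implies (4).
Condition (4) implies (5), since a summand of $X$ is the cokernel of an endomorphism of $X$, and $M\otimes_RX$ is the cokernel of a map $X^{\oplus a}\to X^{\oplus b}$.
Condition (5) implies (1) by Theorem \ref{A}.
Writing $M=F/N$ with $F$ free, we see that (7) implies (6) from the exact sequence
$$
0\to\Hom_R(M,X)\to\Hom_R(F,X)\to\Hom_R(N,X)\to\Ext_R^1(M,X)\to0.
$$

It remains to find a module $Y$ as in Theorem \ref{criterion} for $\p\in\supp X$, assuming (6) or (8).
Under (6), take $Y=\Ext_R^i(R/\p,X)$ with $i=\depth_{R_\p}X_\p$.
It lies in $\X$, since for $i>0$ it is $\Ext_R^1(L,X)$ for an $(i-1)$st syzygy $L$ of $R/\p$.
Under (8), the prime $\p$ contains an associated prime of $X$, so $\p\in\ass X'$ for some $X'\in\X$.
Take $Y=\Hom_R(R/\p,X')$.
\end{proof}

\section{Extension closures over local rings}\label{s3}

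In this section $(R,\m,k)$ is a local ring, and we prove Theorem \ref{B}.
Following \cite[Definition 3.7]{CIST}, an ideal $I$ is called {\em weakly $\m$-full} if $\m I:\m=I$.

The lemma below passes from such an ideal $I$ to $I:\m$.
Its first assertion is known; see \cite[Section 4]{DK}.
The model for the second is the sequence $0\to R/xI\to R/I\oplus R/x^2I\to R/xI\to0$ of \cite[Lemma 5.4]{IMST}.
We use all the generators of $\m$ at once in place of the element $x$, and a vector space complement in place of $x^2I$.

\begin{lem}\label{step}
Let $I$ be a weakly $\m$-full ideal and put $J=I:\m$.
Then $J$ is weakly $\m$-full, and one has $R/J\in\ext R/I$ and $J\in\ext I$.
\end{lem}

\begin{proof}
Since $\m J\subseteq I$, we have $J\subseteq\m J:\m\subseteq I:\m=J$.
Thus $J$ is weakly $\m$-full.

Let $x_1,\dots,x_s$ generate $\m$, and define $\varphi:R\to R^{\oplus s}$ by $\varphi(r)=(x_1r,\dots,x_sr)$.
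It induces a map of $k$-vector spaces
$$
J/I\to(I/\m I)^{\oplus s},
$$
which is injective because $\m I:\m=I$.
Choose a complement $K/(\m I)^{\oplus s}$ of its image.
Then
\begin{equation}\label{K}
J\cap\varphi^{-1}(K)=I\qquad\text{and}\qquad\varphi(J)+K=I^{\oplus s}.
\end{equation}
So $\varphi$ induces a map $R/I\to R^{\oplus s}/K$ which sends $J/I$ isomorphically onto $I^{\oplus s}/K$.
Lemma \ref{basic}(1) gives an exact sequence
$$
0\to R/I\to R/J\oplus(R^{\oplus s}/K)\to(R/I)^{\oplus s}\to0,
$$
whence $R/J\in\ext R/I$.
The equalities \eqref{K} also say that the maps $u\mapsto(u,\varphi(u))$ and $(v,w)\mapsto\varphi(v)-w$ form an exact sequence $0\to I\to J\oplus K\to I^{\oplus s}\to0$.
Hence $J\in\ext I$.
\end{proof}

Repeating this step yields the main result of the section.

\begin{thm}\label{full}
If $I$ is a weakly $\m$-full $\m$-primary ideal, then $\ext R/I=\fl R$ and $\m\in\ext I$.
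\end{thm}

\begin{proof}
We use induction on the length of $R/I$.
If $I=\m$, then composition series show that $\ext R/I=\fl R$.
Otherwise $J=I:\m$ is a proper ideal, and it strictly contains $I$ since $R/I$ has nonzero socle.
By Lemma \ref{step} and the induction hypothesis, $\fl R=\ext R/J\subseteq\ext R/I\subseteq\fl R$ and $\m\in\ext J\subseteq\ext I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
It remains only to recall why $\m^n$ is weakly $\m$-full when $\gr_\m R$ has positive depth.
Suppose that $\m y\subseteq\m^{n+1}$ and $y\in\m^j\setminus\m^{j+1}$ with $0\le j<n$.
Then $\m y\subseteq\m^{j+2}$, so the nonzero class of $y$ in $\m^j/\m^{j+1}$ is annihilated by the homogeneous maximal ideal of $\gr_\m R$.
This is a contradiction.
\end{proof}

In dimension one we can also determine $\ext I$.
Let $\tf_0R$ consist of the torsionfree modules that are free at every minimal prime of $R$.
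For $I=\m$ the next statement is due to Takahashi \cite[Theorem 2.4]{stcm}; we include a proof, using a pullback as in \cite[Example 4.4]{IMST}.
The case $I=\m^n$ completes the proof of \cite[Theorem 5.5]{IMST}.

\begin{cor}\label{tf}
Let $R$ be Cohen--Macaulay of dimension one, and let $I$ be a weakly $\m$-full $\m$-primary ideal.
Then $\ext I=\tf_0R$.
\end{cor}

\begin{proof}
The subcategory $\tf_0R$ contains $I$ and is closed under direct summands and extensions, so $\ext I\subseteq\tf_0R$.
By Theorem \ref{full} we have $\m\in\ext I$.
If $N'$ is a maximal submodule of a module $N$, then the pullback of the surjections $N\to k\leftarrow R$ gives an exact sequence
$$
0\to\m\to N'\oplus R\to N\to0.
$$
Thus $N\in\ext I$ implies $N',R\in\ext I$.
Taking $N=\m\ne0$ shows that $R\in\ext I$.
By induction on colength, $\ext I$ then contains every submodule of finite colength in a free module.

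Let $M\in\tf_0R$, and let $Q$ be the total quotient ring of $R$.
Then $M\otimes_RQ$ is $Q$-projective, so $(M\oplus M')\otimes_RQ\cong Q^{\oplus n}$ for some $n$ and some torsionfree $R$-module $M'$.
Clearing denominators embeds $M\oplus M'$ in $R^{\oplus n}$ with torsion cokernel.
This cokernel has finite length, and therefore $M\in\ext I$.
\end{proof}

\section{IKE-closed subcategories and conductors}\label{s4}

In this section we prove Theorem \ref{C}.
We first give a direct proof of Enomoto's theorem \cite[Theorem A]{E}, which holds over an arbitrary ring $R$.
As in his argument, a submodule of $X$ is built up from quotients of $X$, but no torsion classes are needed.

\begin{prop}[Enomoto]\label{IE}
A subcategory $\X$ of $\mod R$ that is closed under images and extensions is closed under submodules.
\end{prop}

\begin{proof}
Let $M\subseteq X\in\X$.
Choose $N$ maximal among the submodules of $M$ that lie in $\X$; note that $0\in\X$.
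Suppose $N\ne M$, and pick $\p\in\ass M/N\subseteq\supp X$.
Lemma \ref{basic}(2) gives a nonzero map $g:X\to R/\p\hookrightarrow M/N$.
The pullback
$$
E=\{(m,x)\in M\oplus X\mid m+N=g(x)\}
$$
fits into an exact sequence $0\to N\to E\to X\to0$, so $E\in\X$.
Hence the image of the map $E\to X$, $(m,x)\mapsto m$, lies in $\X$.
This image is the preimage in $M$ of $\image g\ne0$, which contradicts the maximality of $N$.
Thus $M=N\in\X$.
\end{proof}

We can now prove the last theorem of the introduction.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\m$ be the maximal ideal of $R$ and $k$ its residue field.

(1) The conductor $\c=\{r\in R\mid rS\subseteq R\}$ is a nonzero proper ideal of $R$, hence $\m$-primary, and it is also an ideal of $S$.
The ring $S$ is a semilocal Dedekind domain, so $\m S=zS$ for some $z\ne0$, and $\m\c=z\c$.
If $y\in R$ satisfies $y\m\subseteq\m\c$, then $yz\in y\m S\subseteq z\c$, whence $y\in\c$.
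Thus $\c$ is weakly $\m$-full.
Theorem \ref{full} and Corollary \ref{tf} give $\ext R/\c=\fl R$ and $\ext\c=\tf_0R=\tf R$.

(2) The four subcategories are closed under submodules and extensions, so they are IKE-closed.
Conversely, let $\X$ be IKE-closed.
By Proposition \ref{IE} it is closed under submodules.
If some module in $\X$ is not torsionfree, then it contains a copy of $k$, so $\fl R\subseteq\X$.
If some module in $\X$ is not of finite length, then it contains a copy of $R$, so $\tf R\subseteq\X$ because torsionfree modules embed in free ones.
Every module has a submodule of finite length with torsionfree quotient.
Hence $\X$ is $0$, $\fl R$, $\tf R$ or $\mod R$, according as neither case, only the first, only the second, or both cases occur.
\end{proof}

We end by specializing to the rings considered in \cite{IMST}.

\begin{rem}\label{semigroup}
Let $k$ be any field and $H$ any numerical semigroup.
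Then $R=k[\![H]\!]$ is a local domain of dimension one with module-finite integral closure $S=k[\![t]\!]$, and $S\ne R$ exactly when $1\notin H$.
So Theorem \ref{C} contains \cite[Theorems 1.3, 6.7 and 6.9]{IMST}, which concern $H=\langle a,b\rangle$, and $H=\langle a,a+1,\dots,a+r\rangle$ with $a\ge2$ and $k$ infinite.
Those statements formally allow $b=1$, in which case $R=S$ and $R/\c=0$.
This case has to be excluded from the equality $\ext R/\c=\fl R$.
The other assertions remain true for it: Theorem \ref{C}(2) still applies, and $\ext\c=\tf R$ because $\c=R$ and all torsionfree modules are free.
\end{rem}

\end{document}
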